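\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}

\newcommand{\F}{{\mathbb F}_{q^n}}
\newcommand{\FB}{{\mathbb F}_q}
\newcommand{\FP}{{\mathbb F}_p}
\newcommand{\Av}{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\newenvironment{proof}{\begin{trivlist}\item[]{\em Proof. }}%
{\samepage\hfill$\diamond$\end{trivlist}}
\title{Recovering linear translators from permutations of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A mapping $F$ of $\F$ with many linear translators yields many permutations
$F(x)+L(x)$ with $L$ linear. We prove the converse with the optimal rate.
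For fixed $q$ and large $k$, among the mappings whose translators have
codimension at least $k$, the largest proportion of such $L$ is
$\exp(-\Theta(\sqrt{k\log k}))$. The upper bound holds for arbitrary point
sets in the higher-dimensional direction problem. We also show that the
translators have bounded codimension as soon as $F(x)+cx+dx^q$ is a
permutation for a positive proportion of the pairs $(c,d)$. With one
parameter in place of two this is false.
\end{abstract}

\section{Introduction}

Let $q=p^h$ with $p$ prime, and put $V=\F$. For a mapping $F:V\to V$ let
$\mathcal M(F)$ be the set of those $c\in V$ for which $F(x)+cx$ is a
permutation. Up to sign, these are the slopes which the graph of $F$ does not
determine. By the work of R\'edei \cite{redei}, of Blokhuis, Ball, Brouwer,
Storme and Sz\H onyi \cite{bbbss} and of Ball \cite{ball}, the mapping
$F(x)-F(0)$ is additive if $|\mathcal M(F)|\ge q^n/2$. Below this threshold
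there are many other examples. Kyureghyan \cite{kyureg}, continuing work with
Charpin \cite{charpin-kyureg}, obtained them from linear translators. For
instance, she found mappings of the shape $g(Tr(\alpha x))$ with
$|\mathcal M|\ge q^{n-1}-1$.

We ask whether translators are the only reason why a mapping can give a
permutation under many linear changes. Call $u\in V$ a {\em translator} of $F$
if $F(x+u)-F(x)$ does not depend on $x$. The translators form an
$\FP$-subspace $\Lambda(F)$, whose non-zero elements are the common linear
translators, in the sense of \cite{kyureg}, of the coordinate functions of $F$
over $\FP$. Let $k(F)$ be the codimension of $\Lambda(F)$ over $\FP$. It is
the least $k$ for which one can write
\begin{equation}\label{eq:form}
F(x)=A(x)+g\big(\lambda_1(x),\ldots,\lambda_k(x)\big)
\end{equation}
with $A:V\to V$ and $\lambda_i:V\to\FP$ additive and $g:\FP^k\to V$ arbitrary.

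If only the changes $cx$ are allowed, the answer is negative
(Example \ref{ex:cyc}). We show that it is positive for $\FB$-linear changes.
Define
$$
\mu(F)=q^{-n^2}\,\big|\{L:V\to V ~|~ L \mbox{ is $\FB$-linear and }
F+L \mbox{ is a permutation}\}\big|.
$$
For prime $q=p$ our main result says that if $k_0(p)\le k\le n$, then
\begin{equation}\label{eq:main}
\exp\Big(-5\sqrt{\frac{k\log k}{p}}\Big)\ \le\ \max_{k(F)\ge k}\mu(F)\ \le\
\exp\Big(-\frac1{30}\sqrt{\frac{k\log k}{p}}\Big).
\end{equation}
The order $\sqrt{k\log k}$ is the same for every $q$. Thus $\mu(F)\ge e^{-r}$
forces a representation (\ref{eq:form}) with $k=O_q(r^2/\log r)$, whatever $n$
is, and this order cannot be lowered. Nothing is assumed about the degree or
the image of $F$. We also prove that the two-parameter family $cx+dx^q$
already forces (\ref{eq:form}) with bounded $k$. We do not classify the
mappings with $|\mathcal M(F)|\ge\varepsilon q^n$.

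Geometrically, $\mu(F)$ counts $n$-dimensional subspaces each of whose cosets
meets the graph of $F$ exactly once. Higher-dimensional direction problems are
studied in \cite{storme-sziklai, ball-lavrauw, sziklai-takats}, and recently,
for graphs of polynomials of bounded degree, in \cite{bartoli-giannoni}.
Permutations $F+L$ for particular mappings $F$ are studied in
\cite{li-wang, koelsch}. We know of no earlier structure theorem that applies
to arbitrary $F$, in every dimension, and to an arbitrarily small proportion of
the subspaces.

In Section \ref{sec:change} we estimate how often a change of one or several
coordinate functions of the identity gives a permutation. In Section
\ref{sec:periods} we pass from periods of the individual components of a
mapping to translators of the whole mapping. Section \ref{sec:main} contains
the upper bound in (\ref{eq:main}) and its version for point sets, and Section
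\ref{sec:families} the constructions which give the lower bound. The family
$cx+dx^q$ is treated in Section \ref{sec:two}.

\section{Remarks on permutations $x+N(H(x))$}\label{sec:change}

From now on ``linear'' and ``subspace'' refer to $\FB$, while ``additive'' and
``subgroup'' refer to $\FP$. Codimensions and ranks are taken over $\FP$
unless stated otherwise. Logarithms are natural, and $\Av$ denotes the average
with respect to the uniform distribution. The proportion of invertible
matrices of any given size over $\FB$ exceeds
$$
\theta=\prod_{i\ge1}(1-q^{-i})>\max\{1/4,\ e^{-3/q}\}.
$$

Let $E$ be a finite-dimensional vector space over $\FB$, with dual $E^*$. Let
$\tr:\FB\to\FP$ be the trace and $\psi(z)=\exp(2\pi i\tr(z)/p)$. Every additive
mapping $E\to\FP$ equals $\tr\circ\,\ell$ for exactly one $\ell\in E^*$.

For $H:V\to E$ put $D_uH(x)=H(x+u)-H(x)$, and define $\Lambda(H)$ and $k(H)$ as
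above. For $\ell\in E^*$ we introduce the component, its group of periods and
the codimension of this group:
$$
H_\ell=\tr\circ\,\ell\circ H,\qquad P_\ell=\{u\in V~|~D_uH_\ell=0\},\qquad
d_\ell=\codim P_\ell .
$$
Since $H_\ell=H_{\ell'}+H_{\ell-\ell'}$, we have
$d_\ell\le d_{\ell'}+d_{\ell-\ell'}$. Averaging over $\ell'$ gives
\begin{equation}\label{eq:max}
\max_\ell d_\ell\le 2\,\Av_\ell\, d_\ell .
\end{equation}

The first lemma concerns a change of one coordinate function. It rests on the
character criterion for permutations, as does \cite{charpin-kyureg}.

\begin{lemma}\label{lem:one}
Let $H:V\to E$, $\ell\in E^*$ and
$$
\mathcal A_\ell=\Big\{a\in V^*~\Big|~\sum_{x\in V}
\psi\big(\ell(H(x))+a(x)\big)\ne0\Big\}.
$$
\begin{itemize}
\item[(a)] We have $d_\ell\le|\mathcal A_\ell|$.
\item[(b)] The proportion of $\gamma\in V$ for which $x+\gamma\,\ell(H(x))$ is a
permutation is at most $\exp(-d_\ell/(hq))$.
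\end{itemize}
\end{lemma}
\begin{proof}
By Fourier inversion, $\psi(\ell(H(x)))$ is a complex combination of the
characters $\psi(-a(x))$ with $a\in\mathcal A_\ell$. Hence $P_\ell$ contains
every $u$ such that $\tr a(u)=0$ for all $a\in\mathcal A_\ell$. This proves (a),
and it shows that $\mathcal A_\ell$ contains at least $d_\ell/h$ linearly
independent forms. If $a\in\mathcal A_\ell$ and $a(\gamma)=1$, then $a\ne0$ and
$$
\sum_{x\in V}\psi\Big(a\big(x+\gamma\,\ell(H(x))\big)\Big)
=\sum_{x\in V}\psi\big(a(x)+\ell(H(x))\big)\ne0,
$$
so $x+\gamma\,\ell(H(x))$ is not a permutation. The proportion in (b) is
therefore at most $(1-1/q)^{d_\ell/h}$.
\end{proof}

We say that $H$ is {\em affine along} a subgroup $U\subseteq V$ if
$D_uD_{u'}H=0$ for all $u,u'\in U$. Then for every $x\in V$ the mapping
$$
A_x:U\to E,\qquad A_x(u)=H(x+u)-H(x),
$$
is additive and depends only on the coset $x+U$. Put
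$$
\Delta(x,y)=\rk(A_x-A_y).
$$
The function $\Delta$ is symmetric and satisfies the triangle inequality.

The next lemma concerns a simultaneous change of $j$ coordinate functions. The
exponent $j$ in its bound is responsible for the logarithm in (\ref{eq:main}).

\begin{lemma}\label{lem:several}
Let $H:V\to E$ be affine along $U$, let $\Gamma\subseteq V$ be a subspace with
$q^j$ elements, and let $x\in V$ and $t>0$. Suppose that fewer than $q$
elements $\gamma\in\Gamma$ satisfy $\Delta(x,x+\gamma)<t$. Then the proportion
of linear mappings $N:E\to\Gamma$ for which $y\mapsto y+N(H(y))$ is a
permutation is at most $(q^{2j}p^{-t})^j$.
\end{lemma}
\begin{proof}
For $\gamma\in\Gamma$ put $I_\gamma=\im(A_{x+\gamma}-A_x)$, and call $\gamma$
{\em far} if $|I_\gamma|\ge p^t$. Far elements are non-zero.

Suppose that $G(y)=y+N(H(y))$ is a permutation. It preserves the cosets of
$\Gamma$, so $\delta_\gamma=G(x+\gamma)-G(x)$ runs through $\Gamma$ together with
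$\gamma$. If $\gamma$ is far, then for every $u\in U$
$$
0\ne G(x+\gamma+u)-G(x+u)=\delta_\gamma+N\big((A_{x+\gamma}-A_x)(u)\big).
$$
Thus $\delta_\gamma$ lies outside the subgroup $N(I_\gamma)$, and there is
$\beta_\gamma\in\Gamma^*$ such that
$$
\tr\beta_\gamma(N(I_\gamma))=0\qquad\mbox{and}\qquad
\beta_\gamma(\delta_\gamma)\ne0 .
$$
The common kernel of the forms $\beta_\gamma$ contains no $\delta_\gamma$ with
$\gamma$ far. It is a subspace with fewer than $q$ elements, so it is zero.
Consequently there are a basis $\beta_1,\ldots,\beta_j$ of $\Gamma^*$ and far
elements $\gamma_1,\ldots,\gamma_j$ with
\begin{equation}\label{eq:vanish}
\tr\beta_i(N(I_{\gamma_i}))=0\qquad(1\le i\le j).
\end{equation}

There are at most $q^{2j^2}$ choices of such $\beta_i$ and $\gamma_i$. Fix one
of them and take $N$ at random. Then the forms $\beta_i\circ N$ are independent
and uniformly distributed in $E^*$, so (\ref{eq:vanish}) holds with probability
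at most $p^{-tj}$. Summing over the choices gives the bound.
\end{proof}

\section{Mappings whose components have many periods}\label{sec:periods}

Suppose that all $d_\ell$ are small. The groups $P_\ell$ vary with $\ell$, and
their intersection may be trivial. We show that $H$ is nevertheless affine
along a large subgroup. We need a variant, valid over small fields, of the
block matrix argument of Flanders \cite{flanders}.

\begin{lemma}\label{lem:rank}
Let $M_0,M:U\to Y$ be additive mappings between finite-dimensional
$\FP$-spaces, and let $s$ be the rank of the mapping $\ker M_0\to Y/\im M_0$
induced by $M$. Then
$$
\rk M_0+2s\le\rk M+\rk(M+M_0).
$$
\end{lemma}
\begin{proof}
In suitable bases the leading square submatrices of size $\rk M_0+s$ of $M_0$
and $M$ are
$$
\begin{pmatrix}I&0\\0&0\end{pmatrix}\qquad\mbox{and}\qquad
\begin{pmatrix}A&B\\C&I_s\end{pmatrix}.
$$
Hence $\rk M\ge s+\rk(A-BC)$ and $\rk(M+M_0)\ge s+\rk(I+A-BC)$. The ranks of
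$A-BC$ and $I+A-BC$ add up to at least $\rk I=\rk M_0$.
\end{proof}

\begin{proposition}\label{prop:affine}
Let $H:V\to E$ satisfy $d_\ell\le R$ for all $\ell\in E^*$, where $R\ge1$. Then
$H$ is affine along a subgroup of codimension at most $4pR^{3/2}$.
\end{proposition}
\begin{proof}
Say that $H$ has {\em degree at most $m$ along} $U$ if
$D_{u_0}\cdots D_{u_m}H=0$ for all $u_0,\ldots,u_m\in U$. We first find a
subgroup along which the degree is $O(p\sqrt R)$, and then lower the degree
one step at a time.

\medskip\noindent{\em Step 1.}
For a subgroup $U$ write $U_\ell=U\cap P_\ell$ and
$\phi(U)=\Av_\ell\codim_UU_\ell$, so that $0\le\phi(U)\le R$. Start with
$U=V$. As long as there is an $\ell$ with $\phi(U_\ell)\le\phi(U)-\sqrt R$,
replace $U$ by $U_\ell$. This happens at most $\sqrt R$ times, so the final $U$
has codimension at most $R^{3/2}$. By the dimension formula,
$$
\codim_UU_{\ell'}-\codim_{U_\ell}(U_\ell\cap U_{\ell'})
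=\codim_U(U_\ell+U_{\ell'}).
$$
Therefore the final $U$ satisfies
$$
\Av_{\ell'}\codim_U(U_\ell+U_{\ell'})<\sqrt R\qquad\mbox{for every }\ell\in E^*.
$$
Fix $\ell$. By averaging, there is an $\ell'$ such that
$$
Z=(U_\ell+U_{\ell'})\cap(U_\ell+U_{\ell-\ell'})
$$
has codimension $c<2\sqrt R$ in $U$. Given $z,z'\in Z$, choose
$u\in U_{\ell'}$ and $u'\in U_{\ell-\ell'}$ with $z-u,\ z'-u'\in U_\ell$. Then
$$
D_zD_{z'}H_\ell=D_uD_{u'}H_\ell=D_{u'}D_uH_{\ell'}+D_uD_{u'}H_{\ell-\ell'}=0 .
$$
So $H_\ell$ is affine on each coset of $Z$. On a coset of $U$ it is thus a
polynomial over $\FP$ that is affine in all but $c$ of the variables, and its
degree is at most $(p-1)c+1$. As $\ell$ was arbitrary, $H$ has degree at most
$m_0=\lfloor2(p-1)\sqrt R\rfloor+1$ along $U$.

\medskip\noindent{\em Step 2.}
We claim that if $H$ has degree at most $m\ge2$ along a subgroup $U$, then it
has degree at most $m-1$ along a subgroup of codimension at most $2R$ in $U$.

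The expression $D_{u_1}\cdots D_{u_m}H_\ell(x)$ is symmetric in
$u_1,\ldots,u_m\in U$. It is additive in each of them, because
$D_{u+u'}=D_u+D_{u'}+D_uD_{u'}$. Let $Y$ be the space of all functions
$U^{m-1}\times V\to\FP$, and define an additive mapping $M_\ell:U\to Y$ by
$$
M_\ell(u)(u_2,\ldots,u_m,x)=D_uD_{u_2}\cdots D_{u_m}H_\ell(x).
$$
We have $M_{\ell+\ell'}=M_\ell+M_{\ell'}$. Put $s(U)=\max_\ell\rk M_\ell$. Since
$M_\ell$ vanishes on $U_\ell$, we have $s(U)\le R$.

Let the maximum be attained at $\ell_0$, and put $U'=\ker M_{\ell_0}$. By Lemma
\ref{lem:rank}, each $M_\ell$ induces a mapping $U'\to Y/\im M_{\ell_0}$ of rank
at most $s(U)/2$. By symmetry, and since $m\ge2$, all functions in
$\im M_{\ell_0}$ vanish on $(U')^{m-1}\times V$. Hence $s(U')\le s(U)/2$, while
$\codim_UU'=s(U)$. Repeating this, we reach a subgroup with $s=0$ whose
codimension in $U$ is at most $R+R/2+\cdots\le2R$. This proves the claim.

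\medskip
We apply Step 2 successively $m_0-1$ times to the subgroup from Step 1. The
resulting codimension is at most $R^{3/2}+2R(m_0-1)\le4pR^{3/2}$.
\end{proof}

Translators appear once the ranks $\Delta(x,y)$ are under control.

\begin{proposition}\label{prop:transl}
Let $H:V\to E$ be affine along $U$ and satisfy $d_\ell\le R$ for all $\ell$. Let
$U'\subseteq U$ be a subgroup on which every mapping $A_x-A_0$ has rank at most
$t$. Then
$$
k(H)\le\codim_VU'+2Rt .
$$
\end{proposition}
\begin{proof}
Put $B_x=A_x-A_0$. An element $u\in U$ is a translator if and only if
$B_x(u)=0$ for all $x$. Choose $x_i\in V$ and $u_i\in U'$ for $i=1,2,\ldots$,
for as long as possible, such that
$$
B_{x_1}(u_i)=\cdots=B_{x_{i-1}}(u_i)=0,\qquad B_{x_i}(u_i)\ne0 .
$$
Suppose that this stops after $m$ steps. Then the common kernel of
$B_{x_1},\ldots,B_{x_m}$ in $U'$ consists of translators, and so
$k(H)\le\codim_VU'+mt$.

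For $\ell\in E^*$ the additive forms $\tr\circ\,\ell\circ B_{x_i}$ on $U$ vanish on
$U\cap P_\ell$, so they span an $\FP$-space of dimension at most $R$. Those with
$\tr\ell(B_{x_i}(u_i))\ne0$ are independent over $\FP$, because their values at
the corresponding $u_i$ form a triangular matrix with non-zero diagonal. Hence
at most $R$ indices $i$ have this property. For a random $\ell$ each index has
it with probability $1-1/p$. Thus $m\le2R$.
\end{proof}

\section{Permutations $F(x)+L(x)$}\label{sec:main}

We first consider arbitrary point sets. Let $S\subseteq E$ have $q^n$ elements.
It is a union of cosets of its stabilizer $\{v\in E~|~S+v=S\}$, and we denote the
number of these cosets by $p^{k(S)}$.

\begin{theorem}\label{th:sets}
For every $q$ there is an $r_0(q)$ with the following property. Let
$S\subseteq E$ have $q^n$ elements and let $r\ge r_0(q)$. If a proportion at
least $e^{-r}$ of the linear mappings $E\to V$ map $S$ bijectively onto $V$,
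then
$$
k(S)\le300\,h^2q\,\frac{r^2}{\log r}\,.
$$
\end{theorem}
\begin{proof}
Put $j=\lfloor\frac12\log_qr\rfloor$. We may assume that $1\le j\le n$, since
$k(S)\le hn$.

\medskip\noindent{\em Choice of a parametrization of $S$.}
Let $\mathcal P\subseteq\Hom(E,V)$ be the set of linear mappings that are
bijective on $S$. For $\pi\in\mathcal P$ and a subgroup
$\mathcal N\subseteq\Hom(E,V)$, let $\rho_{\mathcal N}(\pi)>0$ be the
proportion of $N\in\mathcal N$ with $\pi+N\in\mathcal P$. Every coset of
$\mathcal N$ which meets $\mathcal P$ contributes $|\mathcal N|$ to the sum
$\sum_{\pi\in\mathcal P}1/\rho_{\mathcal N}(\pi)$. This sum is therefore at most
$|\Hom(E,V)|\le e^r|\mathcal P|$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Av_{\pi\in\mathcal P}\log\frac1{\rho_{\mathcal N}(\pi)}\le r .
\end{equation}
We use the subgroups $\{z\mapsto\gamma\,\ell(z)~|~\gamma\in V\}$ with
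$\ell\in E^*$, and $\Hom(E,\Gamma)$ with $\Gamma$ a subspace of $V$. Denote the
corresponding proportions by $\rho_\ell$ and $\rho_\Gamma$. By
(\ref{eq:jensen}) we can fix $\pi\in\mathcal P$ such that
\begin{equation}\label{eq:three}
\Av_\ell\log\frac1{\rho_\ell}
+\Av_{|\Gamma|=q}\log\frac1{\rho_\Gamma}
+\Av_{|\Gamma|=q^j}\log\frac1{\rho_\Gamma}\le3r .
\end{equation}
All the logarithms here are non-negative.

Let $H:V\to S\subseteq E$ be the inverse of $\pi|_S$. Then $\pi+N\in\mathcal P$
if and only if $x+N(H(x))$ permutes $V$, so the lemmas of Section
\ref{sec:change} bound $\rho_\ell$ and $\rho_\Gamma$. Moreover
$u\mapsto H(u)-H(0)$ maps $\Lambda(H)$ injectively into the stabilizer of $S$.
Hence $k(S)\le k(H)$. We now use the three terms of (\ref{eq:three}) in turn.

\medskip\noindent{\em The first term.}
By Lemma \ref{lem:one}(b), $\Av_\ell\,d_\ell\le3hqr$. By (\ref{eq:max}), all
$d_\ell$ are at most $R=6hqr$. Proposition \ref{prop:affine} gives a subgroup
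$U$ of codimension at most $4pR^{3/2}$ along which $H$ is affine. Define $A_x$
and $\Delta$ with respect to $U$.

\medskip\noindent{\em The second term.}
Let $x\in V$, $\gamma\ne0$ and $\Gamma=\gamma\FB$. If $\Delta(x,x+\gamma)>0$,
then Lemma \ref{lem:several} applies to $\Gamma$ with $t=\Delta(x,x+\gamma)$. So
in all cases
$$
\Delta(x,x+\gamma)\le2h+\log_p\frac1{\rho_\Gamma}.
$$
Since $3/\log2<5$, we get $\Av_y\Delta(x,y)\le2h+5r$ for every $x$. The
triangle inequality, averaged over the intermediate point, yields
\begin{equation}\label{eq:diam}
\Delta(x,x')\le4h+10r\qquad\mbox{for all }x,x'\in V .
\end{equation}

\medskip\noindent{\em The third term.}
Put
$$
t=2hj+\frac{6r}{j\log p}\qquad\mbox{and}\qquad
\mathcal B(x)=\{y\in V~|~\Delta(x,y)<t\}.
$$
We claim that $|\mathcal B(x)|\ge q^{n-j}/2$ for every $x$. Suppose that this
fails for some $x$, and let $\Gamma$ be a random subspace with $q^j$ elements.
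The expected number of non-zero $\gamma\in\Gamma$ with
$x+\gamma\in\mathcal B(x)$ is
$$
(q^j-1)\,\frac{|\mathcal B(x)|-1}{q^n-1}<\frac12 .
$$
So with probability greater than $1/2$ there is no such $\gamma$. In that case
Lemma \ref{lem:several} gives
$$
\log\frac1{\rho_\Gamma}\ge j(t-2hj)\log p=6r .
$$
This contradicts (\ref{eq:three}) and proves the claim.

\medskip\noindent{\em Conclusion.}
Take a maximal set $\{x_1,\ldots,x_m\}\subseteq V$ with
$\Delta(x_i,x_{i'})\ge2t$ for $i\ne i'$. The sets $\mathcal B(x_i)$ are
disjoint, so $m\le2q^j\le2\sqrt r$. Let $U'\subseteq U$ be the common kernel of
the mappings $A_{x_i}-A_0$. By (\ref{eq:diam}),
$\codim_UU'\le2\sqrt r\,(4h+10r)$.

By maximality, for every $x$ there is an $i$ with $\Delta(x,x_i)<2t$. On $U'$
the mapping $A_x-A_0$ coincides with $A_x-A_{x_i}$, so it has rank less than
$2t$ there. Proposition \ref{prop:transl} now shows that
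$$
k(H)\le4pR^{3/2}+2\sqrt r\,(4h+10r)+4Rt .
$$
For fixed $q$ and $r\to\infty$ the first two summands are $O(r^{3/2})$, and
$t=(12+o(1))hr/\log r$. The right-hand side is thus
$(288+o(1))h^2qr^2/\log r$, where the error term depends only on $q$ and $r$.
\end{proof}

Applying Theorem \ref{th:sets} to graphs, we obtain the upper bound in
(\ref{eq:main}).

\begin{theorem}\label{th:main}
For every $q$ there is a $k_0(q)$ such that, for all $n$, every mapping
$F:\F\to\F$ with $k=k(F)\ge k_0(q)$ satisfies
$$
\mu(F)\le\exp\Big(-\frac1{30h}\sqrt{\frac{k\log k}{q}}\Big).
$$
\end{theorem}
\begin{proof}
Let $S\subseteq E=V\times V$ be the graph of $F$. A vector $(u,v)$ stabilizes
$S$ if and only if $D_uF$ is the constant $v$. Hence $k(S)=k$. If $L_2$ is
invertible, the linear mapping $(x,y)\mapsto L_1(x)+L_2(y)$ is bijective on $S$
exactly when $F+L_2^{-1}L_1$ is a permutation. So a proportion at least
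$\mu(F)/4$ of $\Hom(E,V)$ is bijective on $S$.

Put $r=\frac1{25h}\sqrt{k\log k/q}$. As $k\to\infty$, we have
$300h^2qr^2/\log r=(\frac{24}{25}+o(1))k$. For large $k$, Theorem
\ref{th:sets} therefore implies that $\mu(F)<4e^{-r}$, which gives the stated
bound.
\end{proof}

For prime $q$, combining Theorem \ref{th:main} with the construction of
\cite{kyureg} gives a characterization.

\begin{corollary}
Let $q$ be prime, and let a mapping $F_n:\F\to\F$ be given for each $n$. Then
$\liminf_{n\to\infty}\mu(F_n)>0$ if and only if the sequence $k(F_n)$ is
bounded.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{th:main}. For sufficiency, write $F=F_n$ in
the form (\ref{eq:form}) with $k=k(F)$, so that $\Lambda(F)$ is the common
kernel of the $\lambda_i$. The values of $g$ span a subspace $I$ of dimension
$s\le q^k$. Suppose that $M=A+L$ is invertible and
$M^{-1}(I)\subseteq\Lambda(F)$. Then
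$$
M^{-1}\big(F(x)+L(x)\big)=x+\gamma_1f_1(x)+\cdots+\gamma_sf_s(x),
$$
where $\gamma_i\in\Lambda(F)$ and the functions $f_i:V\to\FB$ are constant on
the cosets of $\Lambda(F)$. This mapping acts on each of these cosets as a
translation, so it is a permutation. For $n\ge k+q^k$ it follows that
$$
\mu(F)\ge\theta\prod_{i=0}^{s-1}\frac{q^{n-k}-q^i}{q^n-q^i}
\ge\theta^2q^{-ks}\ge\theta^2q^{-kq^k}.
$$
\end{proof}

\section{Families of mappings with few translators}\label{sec:families}

Lemma \ref{lem:one} might suggest that $\mu(F)$ decays exponentially in $k(F)$.
This is not so, and the order of the exponent in Theorem \ref{th:main} is
attained. The construction is a vector-valued form of the addressing function,
the standard example of a Boolean function with large Fourier dimension and
small Fourier support; see \cite{sanyal}.

\begin{theorem}\label{th:example}
Let $\kappa$ be sufficiently large in terms of $q$, and let $n\ge\kappa$. There
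is a mapping $F:\F\to\F$ with $k(F)=h\kappa$ such that $F+L$ is a permutation
for at least
$$
q^{n^2}\exp\Big(-5\sqrt{\frac{\kappa\log\kappa}{q}}\Big)
$$
invertible linear mappings $L$.
\end{theorem}
\begin{proof}
Put
$$
a=\lceil\log_q\kappa\rceil,\qquad
t=\Big\lceil\sqrt{\frac{\kappa}{q\log\kappa}}\,\Big\rceil,\qquad
m=\Big\lceil\frac{\kappa-a}{t}\Big\rceil .
$$
For large $\kappa$ we have $2\le t\le n$ and $3\le m<q^a$. Split the coordinates
of $x\in V$ over $\FB$ into blocks,
$$
x=(z,y_1,\ldots,y_m,w).
$$
Here $z$ has length $a$, the block $w$ has length $n-\kappa$, each of
$y_1,\ldots,y_{m-1}$ has length $t$, and $y_m$ has the remaining length, which
is at most $t$. Fix a subspace $I\subseteq V$ and an isomorphism
$I\cong\FB^t$. Let $Y_i:V\to I$ send $x$ to $y_i$, padded with zeros if $i=m$.
Choose distinct non-zero $z_1,\ldots,z_m\in\FB^a$ and define
$$
F(x)=\left\{\begin{array}{ll}Y_i(x)&\mbox{ if }z=z_i,\\
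0&\mbox{ if }z\notin\{z_1,\ldots,z_m\}.\end{array}\right.
$$

Let $u=(\zeta,\eta_1,\ldots,\eta_m,\omega)$ be a translator. If $\zeta\ne0$,
then for $z=z_1$ the value $F(x+u)$ is independent of $y_1$, while $F(x)$ is
not. So $\zeta=0$. Now $D_uF$ equals $0$ for $z=0$ and $Y_i(u)$ for $z=z_i$,
whence all $\eta_i$ vanish. Conversely, every vector supported on the last
block is a translator. Thus $k(F)=h\kappa$.

Let $L$ be invertible and let $J:I\to V$ be the restriction of $L^{-1}$. Then
$F+L$ is a permutation if and only if $G(x)=x+J(F(x))$ is one. Suppose that
\begin{itemize}
\item[(i)] the $z$-block of $J$ is zero, and
\item[(ii)] $M_i=1+Y_iJ$ is an invertible mapping of $I$ for $1\le i\le m$.
\end{itemize}
By (i), $G$ preserves each set on which $z$ is constant. On such a set it agrees
with the identity or with some $1+JY_i$, and $\det(1+JY_i)=\det M_i\ne0$. Hence
$G$ is a permutation.

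Take $J$ uniformly in $\Hom(I,V)$. Its blocks are independent. Condition (i) has
probability $q^{-at}$. Each $M_i$ is invertible with probability greater than
$\theta$: for $i<m$ it is uniformly distributed, and $M_m$ is block triangular
with one uniformly distributed diagonal block and one identity block. Given (i)
and (ii), $M_1$ and $M_2$ are independent and uniformly distributed among the
invertible mappings. A vector in the kernel of $J$ is fixed by both. So $J$
then fails to be injective with probability at most
$(q^t-1)/(q^t-1)^2\le1/3$.

If $L$ is a random invertible mapping, then $J$ is uniformly distributed among
the injective mappings. The number of invertible $L$ for which $F+L$ is a
permutation is therefore at least $\frac23q^{-at}\theta^{m+1}q^{n^2}$. Finally,
as $\kappa\to\infty$,
$$
\log\frac32+at\log q+\frac{3(m+1)}q
=(4+o(1))\sqrt{\frac{\kappa\log\kappa}{q}}\,.
$$
\end{proof}

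Theorems \ref{th:main} and \ref{th:example} together prove (\ref{eq:main}). The
graphs of the mappings just constructed show that the order $r^2/\log r$ in
Theorem \ref{th:sets} is also best possible. We further obtain mappings with
many undetermined directions and no translators, without using subfields or
multiplicative subgroups of $\F$ other than $\FB$.

\begin{corollary}
For every $q$ and all sufficiently large $n$ there is a mapping $F:\F\to\F$
with $\Lambda(F)=\{0\}$ and
$$
|\mathcal M(F)|\ge q^n\exp\Big(-5\sqrt{\frac{n\log n}{q}}\Big).
$$
\end{corollary}
\begin{proof}
Let $F_0$ be given by Theorem \ref{th:example} with $\kappa=n$. Put
$F=M\circ F_0$, where $M$ is a random invertible linear mapping. Then
$\Lambda(F)=\{0\}$. For $c\ne0$, the mapping $F(x)+cx$ is a permutation if and
only if $F_0(x)+M^{-1}(cx)$ is one, and $x\mapsto M^{-1}(cx)$ is uniformly
distributed among the invertible mappings. There are at most
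$(1-q^{-n})q^{n^2}$ of these. Hence the average of $|\mathcal M(F)|$ is at least
the stated bound.
\end{proof}

\section{Permutations $F(x)+cx+dx^q$}\label{sec:two}

The translators are already detected by a family of $q^{2n}$ linear mappings.

\begin{theorem}\label{th:two}
Let $n\ge2$ and $0<\varepsilon\le1$. If $F(x)+cx+dx^q$ permutes $\F$ for at
least $\varepsilon q^{2n}$ pairs $(c,d)\in\F^2$, then
$$
k(F)\le10p\,(2q/\varepsilon)^{5/2}.
$$
\end{theorem}
\begin{proof}
Choose $L(x)=cx+dx^q$ at random. If $(c,d)\ne(0,0)$, then $L$ has at most $q$
zeros, so its image is not contained in the kernels of two linearly independent
forms $\ell,\ell'\in V^*$. For such forms the additive mapping
$(c,d)\mapsto(\ell\circ L,\ell'\circ L)$ is therefore injective, and hence a
bijection onto $V^*\times V^*$. That is, $\ell\circ L$ and $\ell'\circ L$ are
independent and uniformly distributed.

We use the notation of Section \ref{sec:change} with $H=F$ and $E=V$. Put
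$$
\Sigma=\{(\ell,a)~|~\ell\ne0,\ a\in\mathcal A_\ell\}.
$$
Choose $\Sigma'\subseteq\Sigma$ with $|\Sigma'|\ge|\Sigma|/q$ such that no two of
its elements are proportional over $\FB$. Let $X$ be the number of pairs
$(\ell,a)\in\Sigma'$ with $\ell\circ L=a$. If $F+L$ is a permutation, then
$X=0$. We have $\Av X=|\Sigma'|/q^n>0$. For distinct elements $(\ell,a)$ and
$(\ell',a')$ of $\Sigma'$, the two events are independent if $\ell$ and $\ell'$
are linearly independent, and they exclude each other otherwise. So the
variance of $X$ is at most $\Av X$, and Chebyshev's inequality gives
$\varepsilon\le1/\Av X$. Consequently $|\Sigma|\le q^{n+1}/\varepsilon$.

By Lemma \ref{lem:one}(a) and (\ref{eq:max}), all $d_\ell$ are at most
$R=2q/\varepsilon$. By Proposition \ref{prop:affine}, $F$ is affine along a
subgroup $U$ of codimension $b\le4pR^{3/2}$.

Let $x\notin U$. If $F+L$ is a permutation, then the images of $x+U$ and $U$ are
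disjoint cosets of the subgroups $(A_x+L)(U)$ and $(A_0+L)(U)$. The sum of these
subgroups is then not the whole of $V$. Hence there is an $\ell\ne0$ such that,
on $U$,
$$
\tr\circ\,\ell\circ(A_x-A_0)=0\qquad\mbox{and}\qquad
\tr\circ\,\ell\circ(A_0+L)=0 .
$$
The first condition does not involve $L$ and holds for fewer than
$q^np^{-\Delta(x,0)}$ non-zero forms $\ell$. For each of them the second
condition has probability $1/|U|=p^b/q^n$. Thus
$\varepsilon\le p^{\,b-\Delta(x,0)}$, and
$$
\Delta(x,0)\le b+\log_p(1/\varepsilon)\le(4p+1)R^{3/2}.
$$
For $x\in U$ we have $\Delta(x,0)=0$. Proposition \ref{prop:transl} with $U'=U$
now yields
$$
k(F)\le4pR^{3/2}+(8p+2)R^{5/2}\le10pR^{5/2},
$$
since $R\ge4$.
\end{proof}

The proof applies without change to any set of $q^{2n}$ linear mappings whose
pairwise differences have rank at least $n-1$ over $\FB$, that is, to any
maximum rank distance code with these parameters \cite{delsarte}. The following
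classical example shows that the term $dx^q$ cannot be omitted.

\begin{ex}\label{ex:cyc}
Let $q$ be odd and $F(x)=x^{(q^n+1)/2}$. Then $F(x)+cx$ is a permutation if and
only if $c^2-1$ is a non-zero square, so $|\mathcal M(F)|=(q^n-3)/2$. Since
$F(sx)=sF(x)$ for every square $s$, and every element is a sum of two squares,
$\Lambda(F)$ is closed under multiplication by $\F$. As $F$ is not additive,
$\Lambda(F)=\{0\}$.
\end{ex}

\end{document}
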